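\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktoc=page]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\maj}[1]{[\![#1]\!]}

\newtheorem{lma}{Lemma}[section]
\newtheorem{coro}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{theorem}[lma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lma]{Definition}
\newtheorem{convention}[lma]{Convention}
\newtheorem{remark}[lma]{Remark}

\begin{document}

\title{All genus expansion for free fermions in an analytic well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

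\begin{abstract}
We prove that the Laplace transform of an analytic linear statistic of free fermions in a one-dimensional analytic well has a full genus expansion in the large deviation regime, for small coupling. The genus zero term is computed by a dispersionless Toda flow. We deduce the asymptotics of all cumulants, the optimal rate in the central limit theorem, and a local large deviation principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{The genus expansion for random matrices}
Let $x_1,\dots,x_N$ be the eigenvalues of a Gaussian Hermitian matrix. The logarithm of $\bE\exp(sN\sum_i f(x_i))$ has a formal expansion $\sum_g N^{2-2g}F_g(s)$, in which $F_g$ counts maps of genus $g$ \cite{BIZ}. It is a true asymptotic expansion for small $s$, and more generally in the one-cut regime. This was proved by Albeverio-Pastur-Shcherbina \cite{APS}, Ercolani-McLaughlin \cite{EM} and Borot-Guionnet \cite{BG}.

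The expansion refines Johansson's central limit theorem \cite{Jo}. It shows that the $n$-th cumulant of $\sum_i f(x_i)$ is $O(N^{2-n})$, and it describes deviations of order $N$. The proofs use loop equations or the Riemann-Hilbert problem for orthogonal polynomials. Both tools come from the Vandermonde form of the joint density.

\subsubsection{Fluctuations of trapped fermions}
The same points are the positions of $N$ free fermions in the ground state of a harmonic trap. For a general trap $V$ the positions still form a determinantal process, but there is no matrix model. These processes have been studied extensively in physics, see \cite{DLMS,SLMS}.

Deleporte and Lambert proved local universality for them in \cite{DL1}. In \cite{DL2} they proved a central limit theorem of Szeg\H{o} type: for a single well, the Laplace transform of a centered smooth linear statistic converges, at a fixed argument, to that of a Gaussian. They also treated several wells for generic potentials. Related results are the central limit theorem of Breuer-Duits \cite{BD} for biorthogonal ensembles, and the expansions of Guillemin-Okikiolu \cite{GO} for Szeg\H{o} determinants on Zoll manifolds. In these results the weight in the determinant stays bounded as $N\to\infty$.

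\subsubsection{The genus expansion for trapped fermions}
This leaves the question of whether the genus expansion is special to matrix models or holds in a general trap. The weight is now exponentially large in $N$. As far as we know, even the order of magnitude of the higher cumulants had not been established for general $V$. We answer the question for analytic potentials and analytic test functions.

The proof has two steps. First we write the matrix elements of $f$ near the Fermi level as integrals over a cycle around the well. They then become holomorphic functions of the level index, up to exponentially small errors. Contour formulas of this kind go back to Landau \cite[\S 51]{LL}, and for eigenvalues to Dunham \cite{Du} and Voros \cite{Vo}.

Second, we factor the exponential of this matrix into triangular factors by solving a Toda equation in a space of analytic symbols. The relation between factorization and Toda flows is classical \cite{Sy,UT}. For the dispersionless limit see \cite{TT}, and for a semiclassical treatment of the tridiagonal Toda flow see \cite{BGPU}.

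Our results are local in the coupling $s$. Some restriction is necessary, since for the harmonic trap the expansion already breaks down when the tilted equilibrium measure has several cuts \cite{BDE}. We do not treat potentials which are only smooth.

\subsection{Statement of the main result}
Let $V:\bR\to\bR$ be continuous with $V(x)\to+\infty$ as $|x|\to\infty$. Let $E_0<E_1<\cdots$ be the eigenvalues of
\[
H=-\hbar^2\frac{d^2}{dx^2}+V,
\]
and let $\phi_0,\phi_1,\dots$ be the normalized real eigenfunctions, positive near $+\infty$. The positions of $N$ fermions in the ground state have the density $\frac1{N!}\det(\phi_{j-1}(x_i))^2$. Put
\[
X_f=\sum_{i=1}^N f(x_i),\qquad Z_N(s)=\bE\, e^{sX_f/\hbar}.
\]
We fix an energy $\mu>\min V$ and assume the following throughout.
\begin{itemize}
\item[(H)] The function $f$ is real, bounded and measurable. Both $V$ and $f$ are real-analytic near $\{V\le\mu\}$, and $V'\neq0$ on $\{V=\mu\}$.
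\end{itemize}
Then $\{V\le\mu\}$ is a finite union of disjoint intervals, called \emph{wells}.

Suppose first that there is one well. Define the action
\[
T(E)=\frac1\pi\int\sqrt{(E-V(x))_+}\,dx,\qquad t_*=T(\mu).
\]
Let $E(t)$ be the inverse of $T$ near $t_*$, and let $\omega=E'(t)$. Consider the classical motion for the Hamiltonian $p^2+V(x)$ at energy $E(t)$, started at the right turning point. Let $x(t,\theta)$ be its position at time $\theta/\omega$, and write
\[
f(x(t,\theta))=\sum_{m\in\bZ}f_m(t)e^{im\theta},\qquad f_m=f_{-m}.
\]

\begin{theorem}[= Theorem \ref{thm:genus}]\label{thm:main}
Suppose that there is one well. There are $\epsilon,\hbar_0>0$ and holomorphic functions $F_g(s,t)$, $g\geq0$, on $\{|s|<\epsilon,\ |t-t_*|<\epsilon\}$ with the following property. If $0<\hbar<\hbar_0$ and $|N\hbar-t_*|<\epsilon$, then $Z_N$ has no zero in the complex disk $|s|<\epsilon$. On this disk, for every $G\ge1$,
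\[
\Big|\log Z_N(s)-\sum_{g=0}^{G-1}\hbar^{2g-2}F_g(s,N\hbar)\Big|\le C_G\,\hbar^{2G-2}.
\]
\end{theorem}

For a Laurent series $a=\sum_m a_mz^m$, write $a_-=\sum_{m<0}a_mz^m$.

\begin{theorem}[= Theorem \ref{thm:zero}]\label{thm:main-ii}
The Cauchy problem
\begin{equation}\label{eq:dToda}
\partial_sa=z\partial_za\,\partial_ta_--\partial_ta\;z\partial_za_-,\qquad a|_{s=0}=\sum_m f_m(t)z^m,
\end{equation}
has a unique solution $a(s,t,z)$ holomorphic near $\{s=0,\ t=t_*,\ |z|=1\}$. The genus zero term is determined by
\[
F_0(0,t)=0,\quad \partial_sF_0(0,t)=\frac1\pi\int f\sqrt{(E(t)-V)_+}\,dx,\quad \partial_s^2F_0=\sum_{m\ge1}m\,a_ma_{-m}.
\]
\end{theorem}

It follows that the $n$-th cumulant of $X_f$ is at most $n!\,C^n\hbar^{n-2}$ in absolute value. The central limit theorem of \cite{DL2} holds at the rate $\hbar$, and small macroscopic deviations have an explicit rate function. See Corollary \ref{cor:prob}.

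Now suppose that there are $\ell$ wells. For each $i$ choose a continuous confining potential $V_i$ which equals $V$ near the $i$-th well and exceeds $\mu$ off that well. Let $T_i$ and $Z^{(i)}_n$ be the corresponding objects. Theorem \ref{thm:main} applies to each $Z^{(i)}_n$.

\begin{theorem}[= Theorem \ref{thm:wells}]\label{thm:main-iii}
There are $\epsilon,c>0$ such that the following holds when $\hbar$ is small and $|E_{N-1}-\mu|<\epsilon$. There are integers $n_i=T_i(E_{N-1})/\hbar+O(1)$ and a probability distribution $(p_I)$ on the subsets $I\subset\{1,\dots,\ell\}$ with $N-\sum_in_i$ elements, all independent of $f$ and $s$, such that
\[
Z_N(s)=\big(1+O(e^{-c/\hbar})\big)\sum_Ip_I\prod_{i\in I}Z^{(i)}_{n_i+1}(s)\prod_{i\notin I}Z^{(i)}_{n_i}(s)
\]
for real $s$ with $|s|<\epsilon$.
\end{theorem}

No genericity or non-resonance condition is needed here.

\subsection{Overview of the paper}
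Section \ref{sec:matrix} expresses the matrix elements of $f$ and the mean of $X_f$ through contour integrals. Section \ref{sec:toda} solves the Toda equation for analytic symbols, uniformly in $\hbar$. Section \ref{sec:expansion} identifies $Z_N$ with an integral along this solution and proves the results for one well. Section \ref{sec:wells} treats several wells. Two technical estimates are proved in the appendices.

\section{Matrix elements as contour integrals}\label{sec:matrix}

\subsection{The determinant}
Until Section \ref{sec:wells} there is one well $[x_-,x_+]$.

\begin{convention}
A quantity is \emph{negligible} if it is $O(e^{-c/\hbar})$ for some $c>0$, uniformly in the other variables. For operators we use the operator norm. We write $u\approx v$ if $u-v$ is negligible. A holomorphic function depending on $\hbar$ has an \emph{even expansion} if it has a uniform asymptotic expansion in powers of $\hbar^2$. We put
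\[
t_j=\hbar(j+\tfrac12),\qquad t_{jk}=\tfrac12(t_j+t_k).
\]
\end{convention}

We use three standard facts.
\begin{itemize}
\item (Sturm) The function $\phi_j$ has exactly $j$ real zeros.
\item (Weyl) $\hbar\,\#\{j:E_j\le E\}\to T(E)$ as $\hbar\to0$.
\item (Agmon, see \cite[Chapter 6]{DS}) For every neighborhood of $\{V\le\mu\}$ there is $\delta>0$ such that, for $E_j\le\mu+\delta$, the $L^2$ norms of $\phi_j$ and $\phi_j'$ outside this neighborhood are negligible.
\end{itemize}

Let $A$ be the bounded symmetric operator on $\ell^2(\bZ_{\ge0})$ with entries $A_{jk}=\int f\phi_j\phi_k\,dx$. Let $\Pi$ be the projection on the indices $j<N$. By Andr\'eief's identity,
\begin{equation}\label{eq:det}
Z_N(s)=\det\big(\Pi e^{sA/\hbar}\Pi\big),
\end{equation}
where the determinant is taken on the range of $\Pi$. We will show that $A$ has the following structure.

\begin{defn}\label{def:adm}
A uniformly bounded family $A=A(\hbar)$ of real symmetric matrices is \emph{admissible} if the following conditions hold for some $r\in(0,t_*)$.
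\begin{itemize}
\item[(A1)] For fixed $u<v$ in $(t_*-r,t_*+r)$, the block $(A_{jk})_{t_j\le u,\ t_k\ge v}$ is negligible.
\item[(A2)] There are functions $\alpha_m(t;\hbar)$, $|m|\le r/\hbar$, holomorphic on $|t-t_*|<r$, such that
\[
A_{jk}\approx\alpha_{k-j}(t_{jk};\hbar)\quad\text{when } |t_j-t_*|,\ |t_k-t_*|\le r/2.
\]
\item[(A3)] There are holomorphic functions $\alpha^{(g)}_m(t)$, $m\in\bZ$, $g\geq 0$, on the same disk, independent of $\hbar$, such that for all $g$ and $G$,
\[
|\alpha_m^{(g)}|\le C_ge^{-r|m|},\qquad \Big|\alpha_m-\sum_{g<G}\hbar^{2g}\alpha_m^{(g)}\Big|\le C_G\hbar^{2G}e^{-r|m|}.
\]
\end{itemize}
\end{defn}

\subsection{The contour}
Put $Q=V-E$ and write $x=\xi+i\eta$. Choose $\kappa>0$ so small that $V$ and $f$ are analytic near $[x_--2\kappa,x_++2\kappa]$, that $V'>0$ on $[x_+-\kappa,x_++2\kappa]$, and that $V'<0$ on $[x_--2\kappa,x_-+\kappa]$. Then choose $\eta_0>0$ so small that, for real $E$ near $\mu$ and $0<\eta\le\eta_0$,
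\begin{equation}\label{eq:signs}
\begin{aligned}
\Im Q&>0&&\text{if } x_+-\kappa\le\xi\le x_++2\kappa &&\text{(right part)},\\
\Re Q&<0&&\text{if } x_-+\kappa\le\xi\le x_+-\kappa &&\text{(middle part)},\\
\Im Q&<0&&\text{if } x_--2\kappa\le\xi\le x_-+\kappa &&\text{(left part)}.
\end{aligned}
\end{equation}

In this rectangle $Q\notin[0,\infty)$. Let $y$ be the square root of $Q$ with $\Im y>0$. Then $\Re y>0$ in the right part and $\Re y<0$ in the left part. By reflection, $y$ extends across the real axis outside the classically allowed interval. At the real points $x_\pm\pm\kappa$ we have $y'=V'/2y>0$. After decreasing $\eta_0$, we have $\Re y'>0$ on the vertical segments above these two points.

For $E=\mu$ define
\[
S(x)=-\Re\int_{x_+}^xy\,dx,\qquad \tau(x)=\int_{x_+}^x\frac{dx}{2y}.
\]
Then $S=0$ on the well, $\partial_\eta S=\Im y>0$, and $\partial_\xi S=-\Re y$. Also $\Re\tau\geq0$ on the real axis, with strict inequality off the well, and $\partial_\eta\Re\tau=\Im y/(2|y|^2)>0$.

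Let $\Gamma$ be the following path. It starts at $x_0=x_++\kappa$, goes up to a small height, and goes left to $\xi=x_+-\kappa$. It then follows a level curve of $S$ to $\xi=x_-+\kappa$, goes left to $\xi=x_--\kappa$, and goes down to the real axis. If the initial height is small, the level curve is a graph over the real axis and stays in the rectangle. Fix a point $x_*$ on the level curve. Along $\Gamma$, the function $S$ is nondecreasing before $x_*$ and nonincreasing after $x_*$.

Let $\gamma$ be the counterclockwise loop formed by $\Gamma$ and its reflection, starting and ending at $x_--\kappa$. Multivalued functions are continued along $\gamma$ from $x_0$. We have
\begin{equation}\label{eq:tau}
\min_\gamma\Re\tau>0.
\end{equation}
Let $\cK$ be the union of $\gamma$ with the segments $[x_--2\kappa,x_--\kappa]$ and $[x_0,x_++2\kappa]$.

\subsection{Eigenfunctions on the contour}
The next lemma is proved in Appendix \ref{app:wkb}.

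\begin{lma}\label{lma:wkb}
There is a function $P(x,E;\hbar)$, holomorphic on a fixed neighborhood of $\cK\times\{\mu\}$ and real for real $x,E$, which has an even expansion with leading term $y$ and satisfies
\[
\cR:=P^2+\hbar^2P^{1/2}(P^{-1/2})''-Q\approx0.
\]
\end{lma}

The functions
\[
\psi_\pm(x,E)=P^{-1/2}\exp\Big(\mp\frac1\hbar\int_{x_0}^xP\,dx\Big)
\]
solve $\hbar^2\psi''=(Q+\cR)\psi$, and $\psi_+\psi_-'-\psi_+'\psi_-=2/\hbar$. Put
\[
\cT(E)=-\frac1{2\pi i}\oint_\gamma P\,dx .
\]
This function has an even expansion with leading term $T(E)$. Hence its inverse $\cE(t)$ near $t_*$ has an even expansion with leading term $E(t)$.

\begin{prop}\label{prop:eigen}
There is $\delta>0$ such that the following holds for $|E_j-\mu|\le\delta$. Here $\psi_\pm=\psi_\pm(\cdot,E_j)$.
\begin{enumerate}
\item There is $c_j>0$ such that $\phi_j/(c_j\psi_+)\approx1$ and $\phi_j'/\phi_j\approx\psi_+'/\psi_+$ on $\Gamma$.
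\item There are a solution $u_j$ of $\hbar^2u''=Qu$ and a real number $b_j\ne0$ such that $u_j/(ib_j\psi_-)\approx1$ on $\Gamma$ and $\phi_j=2\Re u_j$ on the real axis.
\item $E_j\approx\cE(t_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi$ solve $\hbar^2\psi''=Qu|_{u=\psi}$, that is, the exact equation. Define $v_\pm$ by
\[
\psi=\psi_+(v_++v_-),\qquad \psi'=\psi_+\Big(v_+\frac{\psi_+'}{\psi_+}+v_-\frac{\psi_-'}{\psi_-}\Big),
\]
and put $q=\psi_-/\psi_+$. Variation of constants along a path from $x_1$ gives
\begin{align*}
v_+(x)&=v_+(x_1)+\int_{x_1}^x\frac{\cR}{2\hbar P}(v_++v_-)\,dx',\\
v_-(x)&=\frac{q(x)}{q(x_1)}v_-(x_1)-\int_{x_1}^x\frac{q(x)}{q(x')}\frac{\cR}{2\hbar P}(v_++v_-)\,dx'.
\end{align*}
Moreover
\[
|q(x)/q(x')|\le C\exp\big((2S(x')-2S(x)+C\delta)/\hbar\big).
\]
Suppose that $S$ is nondecreasing on the path and that $\delta$ is small. Then both kernels are negligible, and both integrals are negligible multiples of $|v_+(x_1)|+|v_-(x_1)|$.

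(1) Take $\psi=\phi_j$ and $x_1=x_++2\kappa$. Since $V>E_j$ on $[x_1,\infty)$, we have $\phi_j\phi_j'<0$ at $x_1$. This gives $|v_-(x_1)|\le2|v_+(x_1)|$. Follow the real axis to $x_0$, and then $\Gamma$ to $x_*$. Since $S(x_0)>S(x_1)$, we get $v_+/v_+(x_1)\approx1$ and $v_-/v_+\approx0$ on this part of $\Gamma$.

The same argument, started at $x_--2\kappa$, applies to the other part of $\Gamma$. Comparing the two at $x_*$ proves (1) with $c_j=\phi_j(x_0)/\psi_+(x_0)$.

(2) Every exact solution $\psi$ satisfies the Green identities (cf.\ \cite[Chapter 11]{Hi})
\begin{equation}\label{eq:green}
\begin{aligned}
\partial_\eta\Im(\bar\psi\psi')&=\hbar^{-2}\Re Q\,|\psi|^2-|\psi'|^2,\\
\partial_\xi\Im(\bar\psi\psi')&=\hbar^{-2}\Im Q\,|\psi|^2.
\end{aligned}
\end{equation}
Let $u$ be the exact solution with the Cauchy data of $\psi_-$ at $x_*$. Apply the integral equations with $\psi_+$ and $\psi_-$ exchanged, moving away from $x_*$ in both directions. We get $u/\psi_-\approx1$ and $u'/u\approx\psi_-'/\psi_-$ on $\Gamma$. In particular $\Im(\bar uu')>0$ at $x_*$.

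By \eqref{eq:signs} and \eqref{eq:green}, $\Im(\bar uu')$ is also positive at the real point below $x_*$. So on the real axis the Wronskian $W(u,\bar u)$ is nonzero and purely imaginary, and
\[
\phi_j=2\Re(\beta u),\qquad\beta=W(\phi_j,\bar u)/W(u,\bar u).
\]
Evaluation at $x_0$ gives $\hbar W(\phi_j,\bar u)/(2c_j)\approx1$. Hence $\beta/(ib_j)\approx1$ for some real $b_j$, and we take $u_j=\beta u$.

(3) We first show that all zeros of $\phi_j$ inside $\gamma$ are real. It suffices to show that $\Im(\bar\phi_j\phi_j')<0$ there for $\eta>0$. In the middle part this follows from the first identity in \eqref{eq:green}.

On the two vertical sides of $\Gamma$, part (1) and the Riccati equations for $\phi_j'/\phi_j$ and $\psi_+'/\psi_+$ give
\[
(\hbar\phi_j'/\phi_j)'=-y'+O(\hbar).
\]
Since $\Re y'>0$ on these sides, the inequality holds on them. The second identity in \eqref{eq:green} carries it inward along horizontal lines through the right and left parts.

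All $j$ real zeros lie in the classically allowed interval, and $P$ winds once around $0$ along $\gamma$. The argument principle gives
\[
j\approx\frac1{2\pi i}\oint_\gamma\Big(-\frac P\hbar-\frac{P'}{2P}\Big)dx=\frac{\cT(E_j)}\hbar-\frac12.\qedhere
\]
\end{proof}

By Weyl's law, the proposition applies whenever $t_j$ is close enough to $t_*$.

\subsection{The contour formula}
The next lemma is proved in Appendix \ref{app:local}.

\begin{lma}\label{lma:local}
There is $\delta>0$ such that, for every fixed $\delta'>0$ and for $E_j\le\mu+\delta$,
\[
\sum_{k:\ |E_k-E_j|\ge\delta'}A_{jk}^2\approx0 .
\]
\end{lma}

\begin{theorem}\label{thm:adm}
The matrix $A$ of $f$ is admissible, and $\alpha_m^{(0)}=f_m$.
\end{theorem}

\begin{proof}
Condition (A1) follows from Lemma \ref{lma:local} and Proposition \ref{prop:eigen}(3), because the block has $O(1/\hbar)$ rows.

For the other two conditions, define
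\begin{gather*}
I_f(E,E')=\frac1{2\pi i}\int_\gamma f(x)\,\psi_+(x,E)\,\psi_-(x,E')\,dx,\\
J_{f,m}(t)=\frac{I_f(E^-,E^+)}{\sqrt{I_1(E^-,E^-)\,I_1(E^+,E^+)}},\qquad E^\pm=\cE(t\pm m\hbar/2).
\end{gather*}
The exponent in $I_f(E^-,E^+)$ is
\begin{equation}\label{eq:exponent}
\frac1\hbar\int_{x_0}^x\big(P(x',E^+)-P(x',E^-)\big)dx'.
\end{equation}
This is a symmetric difference quotient, and the remaining factors are symmetric in $E^\pm$. So $J_{f,m}$ has an even expansion for each fixed $m$.

To find its leading term, let $t$ be real and put $z=\exp(\omega\int dx/2y)$. Here the integral starts at the right turning point of energy $E(t)$. On the two sides of the allowed interval we have $z=e^{i\theta}$. Put $z_0=z(x_0)$. The leading term of \eqref{eq:exponent} is $-m\log(z/z_0)$, and $dx/y=(2/\omega)\,dz/z$. Shrinking $\gamma$ to the allowed interval gives
\[
I_1(E^\pm,E^\pm)\to2/\omega,\qquad J_{f,m}\to z_0^m f_m(t)\qquad(\hbar\to0).
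\]

The function $x(t,\theta)$ is strictly decreasing for $0\le\theta\le\pi$, so its first Fourier coefficient is positive. Therefore
\[
\lambda=\sqrt{J_{x,-1}/J_{x,1}}
\]
is holomorphic near $t_*$ and has an even expansion with leading term $1/z_0$.

For $m\ge0$, let $\Lambda_m=\{-\frac{m-1}2,-\frac{m-3}{2},\dots,\frac{m-1}2\}$, a set with $m$ elements. Define
\begin{equation}\label{eq:alpha}
\alpha_{m}(t;\hbar)=\alpha_{-m}(t;\hbar)=J_{f,m}(t)\prod_{l\in\Lambda_m}\lambda(t+\hbar l).
\end{equation}

\emph{Proof of (A2).} Let $\tilde A_{jk}$ be the integral of $f\phi_j\phi_k$ over $[x_--\kappa,x_0]$. Then $\tilde A_{jk}\approx A_{jk}$ by Agmon's estimate. Write $\phi_k=2\Re u_k$ and move the path of integration to $\Gamma$. By Proposition \ref{prop:eigen},
\[
\frac{\tilde A_{jk}}{2\pi c_jb_k}=-\frac1{\pi c_jb_k}\Re\int_\Gamma f\phi_ju_k\,dx\approx I_f(E_j,E_k).
\]
Here and below, negligible errors get multiplied by factors of size at most $e^{C|k-j|}\le e^{Cr/\hbar}$. They remain negligible when $r$ is small.

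Taking $f=1$ and $j=k$ gives $2\pi c_kb_kI_1(E_k,E_k)\approx1$. With $d_j=c_j\sqrt{I_1(E_j,E_j)}>0$ we obtain
\[
(d_k/d_j)\,\tilde A_{jk}\approx J_{f,k-j}(t_{jk}).
\]
Apply this to the function $x$ and the pairs $(j,j+1)$ and $(j+1,j)$. Since $\tilde A$ is symmetric, $d_j/d_{j+1}\approx\lambda(t_{j,j+1})$. Multiplying these relations gives (A2) for $k\geq j$. The case $k<j$ follows by symmetry.

\emph{Proof of (A3).} Add $\sum_l\log\lambda(t+\hbar l)$ to the exponent \eqref{eq:exponent}. For $|t-t_*|<r$ and $0\le m\le r/\hbar$, the total exponent equals
\[
m\big(-\omega(t_*)\tau(x)+O(r+\hbar^2)\big).
\]
By \eqref{eq:tau}, its real part is at most $-3rm$ when $r$ and $\hbar$ are small. Hence $|\alpha_m|\le Ce^{-3rm}$.

Since $\Lambda_m=-\Lambda_m$, the Taylor expansion of the total exponent contains only even powers of $\hbar$. The coefficient of $\hbar^{2g}$ is a polynomial in $m$ of degree at most $2g+1$, and the remainder after $G$ terms is $O(\hbar^{2G}m^{2G+1})$. Expanding the integrand defines functions
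\[
\alpha_m^{(g)}=O\big((1+m)^{3g}e^{-3rm}\big),\qquad\alpha_m^{(0)}=f_m.
\]
For $m\le\hbar^{-1/2}$ the quantity $\hbar^2m^3$ is small, and the remainder is $O(\hbar^{2G}(1+m)^{3G}e^{-3rm})$. For $m>\hbar^{-1/2}$ we have $e^{-rm}=O(\hbar^{2G})$, so each term in (A3) satisfies the bound separately.
\end{proof}

\subsection{The mean}
The mean of $X_f$ involves all the occupied levels. A sum rule reduces it to the levels near $N$.

\begin{prop}\label{prop:mean}
For $t=N\hbar$ near $t_*$, the quantity $\hbar\Tr(\Pi A)$ has a uniform expansion in powers of $\hbar^2$, with coefficients holomorphic in $t$. The leading term is $\frac1\pi\int f\sqrt{(E(t)-V)_+}\,dx$.
\end{prop}

\begin{proof}
Choose real $u,v\in C_c^\infty(\bR)$ with $u=x$ and $v'=f$ near the well. Take the diagonal matrix elements of
\[
[u,[H,v]]=2\hbar^2u'v'
\]
and sum over $j<N$. The terms with both indices below $N$ cancel. Using Agmon's estimate, we get
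\[
\hbar\Tr(\Pi A)\approx\sum_{j<N\le k}\frac{E_k-E_j}{\hbar}\,u_{jk}v_{jk}.
\]
We have $\|(H-E_j)u\phi_j\|=O(\hbar)$. By the Cauchy-Schwarz inequality and Lemma \ref{lma:local} for $v$, the terms with $k-j>r/(4\hbar)$ have a negligible sum.

For $k-j=m$, the midpoint $t_{jk}$ runs through $t+\hbar\Lambda_m$, and
\[
E_k-E_j\approx\cE(t_{jk}+m\hbar/2)-\cE(t_{jk}-m\hbar/2).
\]
Apply Theorem \ref{thm:adm} to $u$ and $v$, and expand by Taylor's formula. Only even powers of $\hbar$ occur, and the sums over $m$ converge by (A3). The leading term is
\[
\omega\sum_{m\ge1}m^2u_mv_m=\frac\omega{4\pi}\int_0^{2\pi}f(x)(\partial_\theta x)^2d\theta=\frac1\pi\int f\sqrt{(E(t)-V)_+}\,dx.\qedhere
\]
\end{proof}

\section{The Toda flow of analytic symbols}\label{sec:toda}

\subsection{Symbols and majorants}
Let $A$ be admissible. Put $\rho=r/3$ and $M=\lfloor\rho/(10\hbar)\rfloor$. A \emph{symbol} is a family $a=(a_{m,d}(t))$ of holomorphic functions indexed by $|m|\le d\le M$. We put $a_m=\sum_da_{m,d}$, and we let $a_-$ be the part of $a$ with $m<0$. The index $m$ labels a diagonal of a matrix. The index $d$ records the total distance traveled in a product of matrices, and it controls the shifts of $t$.

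For a real parameter $h$ with $|h|\le\hbar$, define
\begin{multline}\label{eq:bracket}
(\{a,b\}_h)_{m,d}=\frac1h\sum_{\substack{m_1+m_2=m\\ d_1+d_2=d}}\Big(a_{m_1,d_1}(t-\tfrac{hm_2}2)\,b_{m_2,d_2}(t+\tfrac{hm_1}2)\\
-a_{m_1,d_1}(t+\tfrac{hm_2}2)\,b_{m_2,d_2}(t-\tfrac{hm_1}2)\Big).
\end{multline}
This is even in $h$. At $h=0$ it is the Poisson bracket in \eqref{eq:dToda}. At $h=\hbar$ it gives $\hbar^{-1}$ times the commutator of the matrices $a_{k-j}(t_{jk})$ and $b_{k-j}(t_{jk})$, apart from the terms with $d_1+d_2>M$.

For $g=\sum_ng_n(t-t_*)^n$ put $|g|(R)=\sum_n|g_n|R^n$. The \emph{majorant} of a symbol is
\[
\maj a(w)=\sum_{m,d}e^{(\rho+w)d}\,|a_{m,d}|\big(\rho+w-\hbar d/2\big).
\]
It is a power series in $w$ with nonnegative coefficients. We write $\ll$ for coefficientwise inequality.

\begin{lma}\label{lma:bracket}
For symbols $a,b$ independent of $h$ and for $k\ge0$,
\[
\maj{\partial_h^k\{a,b\}_h}\ll\partial_w^{k+1}\maj a\cdot\partial_w^{k+1}\maj b .
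\]
\end{lma}

\begin{proof}
Put $\Omega=m_1\partial_{t''}-m_2\partial_{t'}$. The $k$-th derivative in $h$ of a term of \eqref{eq:bracket}, including the factor $1/h$, is
\[
\frac12\int_{-1}^1\Big(\frac v2\Big)^k\,\Omega^{k+1}\big(a_{m_1,d_1}(t')b_{m_2,d_2}(t'')\big)\Big|_{t'=t-vhm_2/2,\ t''=t+vhm_1/2}\,dv .
\]
The shift of $t'$ is at most $\hbar d_2/2$. In the majorant it therefore changes the radius $\rho+w-\hbar d/2$ to at most $\rho+w-\hbar d_1/2$. The same holds for $t''$, with $d_1$ and $d_2$ exchanged.

Finally $|m_i|\le d_i$ and $\maj{d\cdot a}+\maj{\partial_ta}=\partial_w\maj a$. So each factor $\Omega$ is majorized by one $w$-derivative on each of the two symbols.
\end{proof}

\subsection{Solution of the Toda equation}
Regard $\alpha$ as a symbol by placing $\alpha_m$ in degree $d=|m|$. Consider
\begin{equation}\label{eq:Toda}
\partial_sa=\{a,a_-\}_\hbar,\qquad a|_{s=0}=\alpha,
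\end{equation}
and define
\begin{equation}\label{eq:Phi}
\Phi(s,t;\hbar)=\sum_{m=1}^M\ \sum_{l\in\Lambda_m}a_m(s,t+\hbar l)\,a_{-m}(s,t+\hbar l).
\end{equation}

\begin{prop}\label{prop:toda}
There are $s_1,C>0$ such that, for small $\hbar$, equation \eqref{eq:Toda} has a solution holomorphic in $|s|<s_1$ with $\maj{a(s)}(0)\le C$. On $\{|s|<s_1,\ |t-t_*|<\rho/8\}$ the function $\Phi$ has an even expansion $\sum_g\hbar^{2g}\Phi_g$. Its leading term is
\[
\Phi_0=\sum_{m\ge1}m\,a^{(0)}_ma^{(0)}_{-m},
\]
where $a^{(0)}$ is the holomorphic solution of the equation in \eqref{eq:dToda} with initial value $\sum_m\alpha_m^{(0)}z^m$.
\end{prop}

\begin{proof}
Fix $G\ge1$. For $|h|\le\hbar$ put
\[
\alpha(h)=\sum_{g<G}h^{2g}\alpha^{(g)}+\Big(\frac h\hbar\Big)^{2G}\Big(\alpha-\sum_{g<G}\hbar^{2g}\alpha^{(g)}\Big).
\]
This is an even polynomial in $h$ with $\alpha(\hbar)=\alpha$. By (A3), the majorants of its coefficients are bounded at $w=\rho$, uniformly in $\hbar$. Hence there are a constant $C_0$ independent of $G$, and a constant $K$ depending on $G$, such that for small $\hbar$ and all $k\geq0$,
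\[
\maj{\partial_h^k\alpha(h)}\ll K^k\,\Xi_0,\qquad\Xi_0(w)=\frac{C_0}{1-w/\rho}.
\]

Let $\Xi=\sum_ns^n\Xi_n(w)$ solve $\partial_s\Xi=(\partial_w\Xi)^2$ with initial value $\Xi_0$. Its coefficients are nonnegative. By the Cauchy-Kovalevskaya theorem it converges for $|s|,|w|\le2s_1$, with $s_1$ independent of $G$.

Define $a(s;h)=\sum_ns^na^{[n]}$ by $a^{[0]}=\alpha(h)$ and
\[
(n+1)\,a^{[n+1]}=\sum_{i+i'=n}\{a^{[i]},a^{[i']}_-\}_h .
\]
We claim that
\begin{equation}\label{eq:claim}
\maj{\partial_h^ka^{[n]}}\ll\big(K(n+1)+\partial_w^2\big)^k\,\Xi_n\qquad(k,n\ge0).
\end{equation}
This holds for $n=0$. Assume it up to $n$, and write $\partial_1,\partial_2$ for the derivatives in two variables $w_1,w_2$. By the Leibniz rule and Lemma \ref{lma:bracket}, the $k$-th derivative of $\{a^{[i]},a_-^{[i']}\}_h$ is majorized by
\[
\big(K(n+2)+\partial_1^2+\partial_1\partial_2+\partial_2^2\big)^k\,\Xi_i'(w_1)\Xi_{i'}'(w_2)\Big|_{w_1=w_2=w}.
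\]
This is in turn majorized by $(K(n+2)+\partial_w^2)^k(\Xi_i'\Xi_{i'}')$. Summing over $i+i'=n$ proves \eqref{eq:claim}.

Polynomial factors in $n$ do not change the radius of convergence. So on $|s|\le s_1$ the symbol $a(s;h)$ and each of its $h$-derivatives have majorants bounded at $w=0$, uniformly in $\hbar$. At $h=\hbar$ we obtain the solution of \eqref{eq:Toda}, which does not depend on $G$.

In \eqref{eq:Phi} replace $a$ by $a(s;h)$ and $\hbar l$ by $hl$. The result is even in $h$. Its $h$-derivatives are uniformly bounded, by Cauchy's estimates in $t$ and the weights $e^{\rho d}$. Taylor's formula at $h=0$ therefore expands $\Phi$ with remainder $O(\hbar^{2G})$.

The Taylor coefficients of order less than $2G$ depend on $\hbar$ only through the cutoff $d\le M$. Since $d$ is additive in \eqref{eq:bracket}, a component of degree $d$ is the same for all $M\ge d$. By the weights $e^{\rho d}$, removing the cutoff gives convergent series and changes these coefficients negligibly. This defines the functions $\Phi_g$. The statement on $\Phi_0$ is the case $h=0$.
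\end{proof}

\section{The genus expansion}\label{sec:expansion}

\subsection{Identification of the determinant}

\begin{theorem}\label{thm:det}
Let $A$ be admissible. There is $s_0>0$ such that, for small $\hbar$, for $|s|<s_0$, and for $t=N\hbar$ with $|t-t_*|<\rho/8$, the determinant $\det(\Pi e^{sA/\hbar}\Pi)$ is nonzero and
\[
\log\det(\Pi e^{sA/\hbar}\Pi)\approx\frac s\hbar\Tr(\Pi A)+\frac1{\hbar^2}\int_0^s(s-\sigma)\,\Phi(\sigma,t;\hbar)\,d\sigma .
\]
\end{theorem}

\begin{proof}
Negligible quantities will be multiplied by a bounded number of factors $e^{C|s|/\hbar}$. Neither their rates nor $C$ depend on $s_0$. So the products are negligible once $s_0$ is small. Put $\Pi^\perp=1-\Pi$.

\emph{Step 1: the model matrix.} Let $a$ solve \eqref{eq:Toda}. Define
\[
(\hat a_s)_{jk}=a_{k-j}(s,t_{jk})\quad\text{if } |t_j-t_*|,\ |t_k-t_*|\le\rho/2\text{ and }|k-j|\le M,
\]
and let the other entries be zero. Let $B_s$ be the strictly lower triangular part of $\hat a_s$. It corresponds to $a_-$. Both matrices are uniformly bounded.

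Let $I_-=\{j:t_j<t_*-\rho/4\}$ and $I_+=\{j:t_j>t_*+\rho/4\}$, and let $I_0$ be the set of remaining indices. Call a uniformly bounded operator \emph{remote} if, up to a negligible operator, its entries are supported in $(I_-\times I_-)\cup(I_+\times I_+)$. We claim that
\[
A-\hat a_0\qquad\text{and}\qquad Y_s:=\hbar\partial_s\hat a_s-[\hat a_s,B_s]
\]
are remote.

Consider first $A-\hat a_0$, and a row or column with index in $I_0$. The entries at distance at most $M$ from the diagonal are negligible by (A2). The others are negligible in $\ell^2$ by (A1), applied to finitely many pairs $u<v$. There are $O(1/\hbar)$ such rows and columns. The blocks between $I_-$ and $I_+$ are negligible by (A1).

The matrix $Y_s$ has bandwidth $2M$, so it does not connect $I_-$ with $I_+$. Every index within $2M$ of $I_0$ satisfies $|t_j-t_*|\le\rho/2$. By \eqref{eq:Toda}, the rows and columns in $I_0$ therefore contain only the terms with $d_1+d_2>M$. These are $O(e^{-\rho M})$. The claim follows.

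\emph{Step 2: remote errors do not reach the Fermi level.} Define $L_s$ by
\[
\hbar\partial_sL_s=L_sB_s,\qquad L_0=1.
\]
It is lower triangular with unit diagonal. For a bounded $1$-Lipschitz function $\chi$ on $\bZ_{\ge0}$, we have $\|e^{\rho\chi}B_se^{-\rho\chi}\|\le\maj{a(s)}(0)\le C$.

Let $D$ be any of $L_s^{\pm1}$ and $(L_\sigma^{-1}L_s)^{\pm1}$, with $\sigma\in[0,s]$. Gronwall's inequality gives $\|e^{\rho\chi}De^{-\rho\chi}\|\le e^{2C|s|/\hbar}$. Taking for $\chi$ a truncated distance function, we get
\[
\|1_ID1_J\|\le e^{2C|s|/\hbar-\rho\operatorname{dist}(I,J)}
\]
for all sets of indices $I,J$. The distance from $I_-$ to $\{j\ge N\}$ is at least $\rho/(8\hbar)$, and so is the distance from $I_+$ to $\{j<N\}$. Hence, for remote $Y$,
\[
\Pi^\perp D^{-1}YD\,\Pi\approx0,\qquad\Pi D^{-1}YD\,\Pi^\perp\approx0.
\]

Put $A_s=L_s^{-1}AL_s$. Since $\hbar\partial_s(L_s\hat a_sL_s^{-1})=L_sY_sL_s^{-1}$, we have
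\[
A_s-\hat a_s=L_s^{-1}(A-\hat a_0)L_s-\frac1\hbar\int_0^sL_s^{-1}L_\sigma Y_\sigma L_\sigma^{-1}L_s\,d\sigma .
\]
It follows that
\begin{equation}\label{eq:blocks}
\Pi^\perp A_s\Pi\approx\Pi^\perp\hat a_s\Pi=\Pi^\perp B_s\Pi,\qquad \Pi A_s\Pi^\perp\approx\Pi\hat a_s\Pi^\perp .
\end{equation}

\emph{Step 3: the factorization.} Put $U_s=L_s^{-1}e^{sA/\hbar}$. Then $\|U_s^{\pm1}\|\le e^{C|s|/\hbar}$ and $\hbar\partial_sU_s=(A_s-B_s)U_s$. Since $L_s$ is lower triangular with unit diagonal,
\[
\det(\Pi e^{sA/\hbar}\Pi)=\det(\Pi U_s\Pi).
\]

The block $K_s=\Pi^\perp(A_s-B_s)\Pi$ is negligible by \eqref{eq:blocks}. Define $\tilde U_s$ by
\[
\hbar\partial_s\tilde U_s=(A_s-B_s-K_s)\tilde U_s,\qquad\tilde U_0=1.
\]
Then
\[
\hbar\partial_s(U_s^{-1}\tilde U_s)=-(U_s^{-1}K_sU_s)\,U_s^{-1}\tilde U_s,
\]
and the coefficient in this equation is negligible. So $\tilde U_s^{\pm1}\approx U_s^{\pm1}$.

The operators $\tilde U_s^{\pm1}$ preserve the range of $\Pi$. Thus $\Pi\tilde U_s\Pi$ has the inverse $\Pi\tilde U_s^{-1}\Pi$ on this range, and
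\[
(\Pi\tilde U_s\Pi)^{-1}(\Pi U_s\Pi)\approx\Pi.
\]
Since $N=O(1/\hbar)$, the ratio of the two determinants is $\approx1$. As $B_s$ has zero diagonal, Liouville's formula gives
\[
\log\det(\Pi U_s\Pi)\approx\frac1\hbar\int_0^s\Tr(\Pi A_\sigma)\,d\sigma .
\]

Finally $\hbar\partial_sA_s=[A_s,B_s]$ and $\Pi B_s\Pi^\perp=0$. By \eqref{eq:blocks},
\[
\hbar\,\partial_s\Tr(\Pi A_s)=\Tr(\Pi A_s\Pi^\perp B_s\Pi)\approx\sum_{j<N\le k}(\hat a_s)_{jk}(\hat a_s)_{kj}=\Phi(s,t;\hbar).
\]
Integrating this relation completes the proof.
\end{proof}

\subsection{All genus expansion}

\begin{theorem}\label{thm:genus}
Suppose that there is one well. For small $\hbar$, for $t=N\hbar$ near $t_*$, and for $s$ in a fixed complex disk around $0$, we have $Z_N(s)\ne0$. Moreover, uniformly in $s$ and $t$,
\[
\log Z_N(s)\sim\sum_{g\ge0}\hbar^{2g-2}F_g(s,t),
\]
where the $F_g$ are holomorphic on a common polydisk.
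\end{theorem}

\begin{proof}
By \eqref{eq:det} and Theorem \ref{thm:adm}, we can apply Theorem \ref{thm:det} to $Z_N$. Let $\sum_g\hbar^{2g}\nu_g(t)$ be the expansion in Proposition \ref{prop:mean}. By Proposition \ref{prop:toda}, the statement holds with
\begin{equation}\label{eq:Fg}
F_g(s,t)=s\,\nu_g(t)+\int_0^s(s-\sigma)\Phi_g(\sigma,t)\,d\sigma.\qedhere
\end{equation}
\end{proof}

\begin{theorem}\label{thm:zero}
The problem \eqref{eq:dToda} has a unique solution $a$ holomorphic near $\{s=0,\ t=t_*,\ |z|=1\}$, and
\[
F_0(s,t)=\frac s\pi\int f\sqrt{(E(t)-V)_+}\,dx+\int_0^s(s-\sigma)\sum_{m\ge1}m\,a_m(\sigma,t)a_{-m}(\sigma,t)\,d\sigma.
\]
\end{theorem}

\begin{proof}
Existence is part of Proposition \ref{prop:toda}, since $\alpha_m^{(0)}=f_m$. The equation determines the Taylor coefficients in $s$, which gives uniqueness. The formula is \eqref{eq:Fg} for $g=0$.
\end{proof}

\begin{remark}
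At $s=0$, equation \eqref{eq:dToda} gives
\[
\sigma_f^2:=\partial_s^2F_0=\sum_{m\ge1}mf_m^2,\qquad
\partial_s^3F_0=\sum_{k\ge0,\ l\ge1}|k-l|\,f_{k-l}\,(kf_kf_l'+lf_k'f_l),
\]
where primes denote $t$-derivatives. The first expression is the variance in \cite{DL2}.

As a check, take $V=x^2/4$ and $f=x^2$ near the well. Then $f_0=2t$ and $f_2=t$, and the two expressions equal $2t^2$ and $8t^2$. In this trap $\sum_i x_i^2$ has the law of $\hbar\chi^2_{N^2}$, whose second and third cumulants are $2t^2$ and $8t^2\hbar$.
\end{remark}

\subsection{Cumulants, normal approximation and large deviations}

\begin{coro}\label{cor:prob}
Suppose that there is one well and that $f$ is not constant on it. Let $t=N\hbar$ be close to $t_*$, and put $\bar X=X_f-\bE X_f$.
\begin{enumerate}
\item The cumulants of $X_f$ satisfy $|\kappa_n|\le n!\,C^n\hbar^{n-2}$ for all $n\geq1$. For each $n$,
\[
\kappa_n\sim\sum_{g\ge0}\hbar^{2g-2+n}\,\partial_s^nF_g(0,t).
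\]
\item The Kolmogorov distance between the law of $\bar X$ and the centered Gaussian law of variance $\sigma_f^2(t)$ is $O(\hbar)$. If $\partial_s^3F_0(0,t_*)\neq0$, it is also at least $c\hbar$.
\item For all sufficiently small $v\ge0$,
\[
\log\bP(\hbar\bar X\ge v)=-\frac{\mathcal I(v)}{\hbar^2}+O(\hbar^{-1}).
\]
Here $\mathcal I$ is the Legendre transform, near $s=0$, of $F_0(s,t)-s\,\partial_sF_0(0,t)$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) Apply Cauchy's estimates to Theorem \ref{thm:genus}.

(2) Since $f$ is not constant on the well, $\sigma_f^2$ is bounded below. By (1), for real $|\xi|\le c/\hbar$,
\[
\log\bE e^{i\xi\bar X}=-\tfrac12\sigma_f^2\xi^2+O(\hbar^2\xi^2+\hbar|\xi|^3).
\]
If $c$ is small, the two characteristic functions differ on this range by at most $C\hbar(\xi^2+|\xi|^3)e^{-\sigma_f^2\xi^2/4}$. Esseen's smoothing inequality \cite[XVI.3]{Fe} gives the upper bound.

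For bounded $\xi$ the difference equals
\[
\tfrac16\hbar\,\partial_s^3F_0(0,t)\,(i\xi)^3e^{-\sigma_f^2\xi^2/2}+O(\hbar^2).
\]
So there is a Schwartz function $g$, with compactly supported Fourier transform, whose expectations under the two laws differ by at least $c\hbar$. This difference is at most $\|g'\|_{L^1}$ times the Kolmogorov distance.

(3) The function $F_0$ is strictly convex for real $s$ near $0$. The upper bound is Markov's inequality.

For the lower bound, tilt the law by $e^{sX_f/\hbar}$, where
\[
\partial_sF_0(s,t)-\partial_sF_0(0,t)=v+K\hbar.
\]
By Theorem \ref{thm:genus} and Cauchy's estimates, $\bar X$ has tilted mean $v/\hbar+K+O(\hbar)$ and bounded tilted variance. For a large constant $K$, Chebyshev's inequality shows that the interval $[v/\hbar,v/\hbar+2K]$ has tilted probability at least $1/2$. On this interval the density of the original law with respect to the tilted law is $\exp(-\mathcal I(v)/\hbar^2+O(\hbar^{-1}))$.
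\end{proof}

\section{Several wells}\label{sec:wells}
Let $H_i=-\hbar^2d^2/dx^2+V_i$, with eigenfunctions $\phi_j^{(i)}$.

\begin{theorem}\label{thm:wells}
Let $\hbar$ be small and let $E_{N-1}$ be close to $\mu$. There are integers $n_i=T_i(E_{N-1})/\hbar+O(1)$ and a real $\ell\times q$ matrix $v$ with orthonormal columns, where $q=N-\sum_in_i$, with the following property. They do not depend on $f$, and for real $s$ in a fixed neighborhood of $0$,
\[
Z_N(s)=\big(1+O(e^{-c/\hbar})\big)\sum_{|I|=q}(\det v_I)^2\prod_{i\in I}Z^{(i)}_{n_i+1}(s)\prod_{i\notin I}Z^{(i)}_{n_i}(s).
\]
Here $v_I$ consists of the rows of $v$ in $I$, and $\sum_I(\det v_I)^2=1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:eigen}(3), the eigenvalues of each $H_i$ near $\mu$ are at least $c_1\hbar$ apart. So we can choose $e_-<E_{N-1}<e_+$ with $e_+-e_-\le c_1\hbar/2$, both at distance at least $c_2\hbar$ from the spectra of all the $H_i$. Let $n_i$ be the number of eigenvalues of $H_i$ below $e_-$. Each $H_i$ has at most one eigenvalue in $(e_-,e_+)$.

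We now use the standard decoupling of wells \cite[Chapter 6]{DS}. Let $\chi_i$ be smooth cutoffs with disjoint supports, equal to $1$ near the $i$-th well and supported where $V=V_i$. Consider eigenvalues up to an energy slightly above $\mu$. By Agmon's estimate, $\chi_i\phi_j^{(i)}\approx\phi_j^{(i)}$, and $\chi_i\phi_j^{(i)}$ solves the eigenvalue equation of $H$ up to a negligible error. Likewise
\[
\phi_j\approx\sum_i\chi_i\phi_j,\qquad(H_i-E_j)\chi_i\phi_j\approx0.
\]
Hence $e_\pm$ are at distance at least $c_2\hbar/2$ from the spectrum of $H$. By the spectral theorem,
\[
1(H\le e_\pm)\approx\sum_i1(H_i\le e_\pm).
\]

The span of $\phi_0,\dots,\phi_{N-1}$ lies between the ranges of the two projections $1(H\le e_\pm)$. So it has an orthonormal basis which differs negligibly from the family
\[
\phi_j^{(i)}\quad(1\le i\le\ell,\ j<n_i),\qquad \sum_iv_{ik}\phi_{n_i}^{(i)}\quad(1\le k\le q),
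\]
for some $v$ with orthonormal columns.

For small $s$, the matrix elements of $e^{sf/\hbar}$ between different wells are negligible. Thus the matrix of $e^{sf/\hbar}$ in this basis differs negligibly from the corresponding compression of
\[
\bigoplus_i\big(\langle\phi_j^{(i)},e^{sf/\hbar}\phi_k^{(i)}\rangle\big)_{j,k\le n_i}.
\]
For real $s$, both matrices are positive definite with eigenvalues at least $e^{-|s|\|f\|_\infty/\hbar}$. So the ratio of their determinants is $\approx1$.

The Schur complement of the first $n_i$ indices in the $i$-th block is $Z^{(i)}_{n_i+1}/Z^{(i)}_{n_i}$. The determinant of the compression is therefore
\[
\prod_iZ^{(i)}_{n_i}\cdot\det\Big(v^{T}\operatorname{diag}\big(Z^{(i)}_{n_i+1}/Z^{(i)}_{n_i}\big)\,v\Big).
\]
The Cauchy-Binet formula gives both assertions.
\end{proof}

\appendix

\section{Exponentially accurate WKB solutions}\label{app:wkb}
We prove Lemma \ref{lma:wkb} by an iteration with $O(1/\hbar)$ steps on shrinking domains, in the manner of Neishtadt \cite{Ne}.

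Choose $d>0$ such that $y$ is holomorphic, bounded, and bounded away from zero for $\operatorname{dist}(x,\cK)<3d$ and $E$ in a complex disk around $\mu$. Put $P_0=y$ and
\[
P_{n+1}=y\Big(1-\frac{\hbar^2\,\mathcal S(P_n)}{y^2}\Big)^{1/2},\qquad \mathcal S(P)=P^{1/2}(P^{-1/2})''=\frac{3P'^2}{4P^2}-\frac{P''}{2P}.
\]
For fixed $n$, the function $P_n$ has an even expansion on $\operatorname{dist}(x,\cK)<2d$, and $P_{n+1}-P_n=O(\hbar^{2n+2})$ there.

Let $U_n=\{\operatorname{dist}(x,\cK)<2d-nK\hbar\}$, where $K\geq1$ is a constant to be chosen. Cauchy's estimates give
\[
\hbar^i\|g^{(i)}\|_{U_{n+1}}\le i!\,K^{-i}\|g\|_{U_n}.
\]
As long as $P_n$ and $P_{n-1}$ are within $\frac12\inf|y|$ of $y$ on $U_n$, it follows for large $K$ that
\[
\|P_{n+1}-P_n\|_{U_{n+1}}\le\frac CK\|P_n-P_{n-1}\|_{U_n},
\]
with $C$ independent of $n$, $K$ and $\hbar$. Take $K\geq2C$. By induction the differences decrease geometrically, and $P_n=y+O(\hbar^2)$ on $U_n$ uniformly in $n$.

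Let $P=P_n$ with $n=\lfloor d/(K\hbar)\rfloor$. Then $\cR=P_n^2-P_{n+1}^2=O(2^{-n})$ on $U_{n+1}$, which is negligible. The geometric decrease also gives $P-P_G=O(\hbar^{2G+2})$ for every fixed $G$. So $P$ has an even expansion. Each step preserves holomorphy in $E$, and reality for real $x$ and $E$.

\section{Locality in energy}\label{app:local}
We prove Lemma \ref{lma:local}. Let $J$ be a compact interval near which $V$ and $f$ are analytic. Let $J'$ be a smaller interval, contained in the interior of $J$ and containing the well in its interior.

By \cite[Theorem 1.4.2]{Ho}, for every integer $K\geq 1$ there is $\chi\in C_c^\infty(J)$ with $0\le\chi\le1$, $\chi=1$ on $J'$, and $|\chi^{(l)}|\le(CK)^l$ for $l\le2K$. Here $C$ is independent of $K$. By Agmon's estimate, $(1-\chi)f\phi_j\approx0$.

For $n\le2K$ put
\[
\|g\|_n=\max_{l\le n}\ (C_1K)^{-l}\sup_J|g^{(l)}|.
\]
Take $C_1$ large. By Cauchy's estimates and the Leibniz rule, multiplication by $f$, by $V-E_j$ and by $V'$ is bounded in these norms, uniformly in $n$ and $K$. In particular $\|\chi f\|_{2K}\le C$. Also $\|g'\|_{n-1}\le C_1K\|g\|_n$.

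For $u,v\in C_c^\infty(J)$ the eigenvalue equation gives
\begin{multline*}
(H-E_j)(u\phi_j+v\hbar\phi_j')\\
=-\big(\hbar^2u''+2\hbar(V-E_j)v'+\hbar V'v\big)\phi_j-\big(2\hbar u'+\hbar^2v''\big)\hbar\phi_j'.
\end{multline*}
Suppose that $\hbar K\le1$. Then the norm $\|\cdot\|_{n-2}$ of the new pair of coefficients is at most $C_2\hbar K$ times the norm $\|\cdot\|_n$ of the pair $(u,v)$. Since $\hbar\phi_j'$ is bounded in $L^2$, after $K$ steps we obtain
\[
\|(H-E_j)^K\chi f\phi_j\|\le C(C_2\hbar K)^K.
\]

We may assume that $\delta'$ is small. Take $K=\lfloor\delta'/(eC_2\hbar)\rfloor$. Then the component of $\chi f\phi_j$ on which $|H-E_j|\ge\delta'$ has norm at most $Ce^{-K}$, which is negligible.

\begin{thebibliography}{DLMS}

\bibitem[APS]{APS} S. Albeverio, L. Pastur, M. Shcherbina, \emph{On the $1/n$ expansion for some unitary invariant ensembles of random matrices}, Comm. Math. Phys. 224 (2001).

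\bibitem[BIZ]{BIZ} D. Bessis, C. Itzykson, J.-B. Zuber, \emph{Quantum field theory techniques in graphical enumeration}, Adv. in Appl. Math. 1 (1980).

\bibitem[BGPU]{BGPU} A. Bloch, F. Golse, T. Paul, A. Uribe, \emph{Dispersionless Toda and Toeplitz operators}, Duke Math. J. 117 (2003).

\bibitem[BDE]{BDE} G. Bonnet, F. David, B. Eynard, \emph{Breakdown of universality in multi-cut matrix models}, J. Phys. A 33 (2000).

\bibitem[BG]{BG} G. Borot, A. Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. 317 (2013).

\bibitem[BD]{BD} J. Breuer, M. Duits, \emph{Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients}, J. Amer. Math. Soc. 30 (2017).

\bibitem[DLMS]{DLMS} D. S. Dean, P. Le Doussal, S. N. Majumdar, G. Schehr, \emph{Noninteracting fermions in a trap and random matrix theory}, J. Phys. A 52 (2019).

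\bibitem[DL1]{DL1} A. Deleporte, G. Lambert, \emph{Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators}, arXiv:2109.02121.

\bibitem[DL2]{DL2} A. Deleporte, G. Lambert, \emph{Central limit theorem for smooth statistics of one-dimensional free fermions}, arXiv:2304.12275.

\bibitem[DS]{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem[Du]{Du} J. L. Dunham, \emph{The Wentzel-Brillouin-Kramers method of solving the wave equation}, Phys. Rev. 41 (1932).

\bibitem[EM]{EM} N. M. Ercolani, K. D. T.-R. McLaughlin, \emph{Asymptotics of the partition function for random matrices via Riemann-Hilbert techniques and applications to graphical enumeration}, Int. Math. Res. Not. (2003), no. 14.

\bibitem[Fe]{Fe} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, 1971.

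\bibitem[GO]{GO} V. Guillemin, K. Okikiolu, \emph{Spectral asymptotics of Toeplitz operators on Zoll manifolds}, J. Funct. Anal. 146 (1997).

\bibitem[Hi]{Hi} E. Hille, \emph{Ordinary differential equations in the complex domain}, Wiley, 1976.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[Jo]{Jo} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998).

\bibitem[LL]{LL} L. D. Landau, E. M. Lifshitz, \emph{Quantum mechanics: non-relativistic theory}, 3rd ed., Pergamon, 1977.

\bibitem[Ne]{Ne} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984).

\bibitem[SLMS]{SLMS} N. R. Smith, P. Le Doussal, S. N. Majumdar, G. Schehr, \emph{Counting statistics for non-interacting fermions in a $d$-dimensional potential}, arXiv:2008.01045.

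\bibitem[Sy]{Sy} W. W. Symes, \emph{The QR algorithm and scattering for the finite nonperiodic Toda lattice}, Physica D 4 (1982).

\bibitem[TT]{TT} K. Takasaki, T. Takebe, \emph{Integrable hierarchies and dispersionless limit}, Rev. Math. Phys. 7 (1995).

\bibitem[UT]{UT} K. Ueno, K. Takasaki, \emph{Toda lattice hierarchy}, Adv. Stud. Pure Math. 4 (1984).

\bibitem[Vo]{Vo} A. Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e Sect. A 39 (1983).

\end{thebibliography}

\end{document}
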